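\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\frakM}{\mathfrak M}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calI}{\mathcal I}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\SLhat}{\widehat{\mathrm{SL}}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
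\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Computing local Hecke algebras of Shimura curves in time polylogarithmic in the level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Fix a totally real field, a Hilbert eigenform modulo $\ell$ with large Galois image, and an integer $c$.  We give an algorithm which, for any factored level and quaternionic discriminant prime to $\ell$, computes the corresponding local Hecke algebra modulo the $c$th power of its maximal ideal.  The expected running time is polynomial in the number of digits of the level and discriminant, unconditionally and however many primes divide them.  The algorithm is a constructive form of the Taylor--Wiles method, and it also computes Galois deformation rings for $\GL_d$ over any number field.
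\end{abstract}

Hilbert modular forms are computed today by linear algebra.  In the definite method of Demb\'el\'e and Donnelly \cite{Dembele,DD}, the Hecke operators act on functions on a set of quaternionic ideal classes.  In the indefinite method of Greenberg and Voight \cite{GV}, which Voight \cite{Voight} extended to base fields of any class number, they act on the cohomology of a Shimura curve; Ba\"it and Page \cite{BP} have recently shown how to pass from a fundamental domain to a basis of this cohomology in quasi-linear time.  These methods all work in a space whose dimension is roughly the norm of the level.  Their cost is therefore exponential in the number of digits of the level, however much the individual steps are improved.  For classical forms of level one, Couveignes and Edixhoven \cite{CE} removed the analogous exponential dependence on the prime $p$ in the computation of $T_p$.  Here we address the dependence on the level.

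The whole space is too large to write down.  But the $\ell$-adic Hecke algebra is a product of local rings, one for each system of eigenvalues modulo $\ell$, and each local ring is the limit of its quotients by powers of the maximal ideal.  We show that these quotients can be computed without constructing the space.

Let $F$ be a totally real field of degree $n$, let $\ell\geq 7$ be a prime unramified in $F$, and let $k \in (2\Z_{>0})^n$ be a weight with all $k_i \leq \ell-1$.  Let $O \subset \overline{\Q}_\ell$ be the ring of integers of a finite extension of $\Q_\ell$, with uniformizer $\lambda$ and residue field $\F$, and fix an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_\ell$.  All newforms will have weight $k$ and trivial central character.  We normalize the eigenvalues $a_\frakp(g)$ of a newform $g$ so that its Galois representation $\rho_g$ has cyclotomic determinant and $\tr\rho_g(\Frob_\frakp)=a_\frakp(g)$.  Let $\rhobar:G_F \to \GL_2(\F)$ satisfy the following hypothesis.
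\begin{itemize}
\item[(H)] $\rhobar$ is the reduction of $\rho_f$ for a newform $f$ of level prime to $\ell$, its image contains $\SL_2(\F_\ell)$, and the eigenvalues of all elements of its image lie in $\F$.
\end{itemize}

Let $\frakD$ and $\frakN$ be coprime ideals of $\Z_F$, prime to $\ell$, with $\frakD$ squarefree, and choose a sign $\eta_\frakq=\pm1$ for each prime $\frakq \mid \frakD$.  Let $\calN$ be the set of newforms $g$ of level $\frakD\frakM$, for some $\frakM \mid \frakN$, such that $\rho_g$ reduces to $\rhobar$ and $g$ is, at each $\frakq \mid \frakD$, the twist of the Steinberg representation by the unramified character with value $\eta_\frakq$.  Let
\[ \T=O[T_\frakp : \frakp \nmid \ell\frakD\frakN] \subset \prod_{g \in \calN} \overline{\Q}_\ell, \qquad T_\frakp=(a_\frakp(g))_g. \]
This ring is zero or local, and we write $\frakm$ for its maximal ideal.  When there is a Shimura curve of discriminant $\frakD$ and level $\frakN$, the Jacquet--Langlands correspondence identifies $\T$ with the local factor at $\rhobar$ of the Hecke algebra of its cohomology, for trivial central character and prescribed Atkin--Lehner eigenvalues at $\frakD$.  We make no assumption on the parity of $n$ or on the class number of $F$.

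\begin{theorem} \label{main}
Fix $F$, $k$, $O$ and $\rhobar$ satisfying \textup{(H)}, and an integer $c \geq 2$.  There is a probabilistic algorithm which, given the prime factorizations of $\frakD$ and $\frakN$ and the signs $\eta_\frakq$, computes the ring $\T/\frakm^c$ in expected time polynomial in $\log \N(\frakD\frakN)$.  Given also a prime $\frakp \nmid \ell\frakD\frakN$, it computes the image of $T_\frakp$ in this ring in expected time polynomial in $\log \N(\frakD\frakN\frakp)$.
\end{theorem}

The output is a presentation of the finite $O$-module $\T/\frakm^c$, its multiplication table, and the coordinates of $T_\frakp$.  It is always correct, and the bound on the running time depends on no unproved hypothesis.  When few forms are congruent to $\rhobar$, we recover their number exactly and their eigenvalues to any fixed precision.

\begin{corollary} \label{cor}
Fix $F,k,O,\rhobar$ as above and integers $r,j \geq 1$.  In expected time polynomial in $\log\N(\frakD\frakN\frakp)$ one can decide whether $\#\calN \leq r$ and, if so, compute $\#\calN$ and the polynomial $\prod_{g \in \calN}(X-a_\frakp(g))$ modulo $\lambda^j$.
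\end{corollary}

On a quantum computer the field and the residual representation may vary as well.

\begin{theorem} \label{quantum}
Assume the generalized Riemann hypothesis, and fix only $n$, $O$ and $c$.  With $F$, $k$ and $\rhobar$ as part of the input, $\rhobar$ being given on the Galois group of a number field, the computations of Theorem \textup{\ref{main}} can be done in quantum polynomial time.
\end{theorem}

These results have definite limits.  The order $c$ is fixed and the exponent in the running time depends on it.  We treat one given maximal ideal, and we do not obtain the Hecke fields of the newforms.  The algorithm has not been implemented.

We work on the Galois side of an isomorphism $R\cong\T$.  Hsu, Wake and Wang-Erickson \cite{HWWE} have used $S$-units to compute deformations of low order, and hence ranks of Eisenstein Hecke algebras, at levels with two prime factors.  An abelian model for Theorem \ref{main} is the polynomial-time computation of quadratic $2$-class groups from a factored discriminant \cite{BS}.  We know of no earlier bound polynomial in the logarithm of an arbitrary level.

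Two obstacles must be overcome.  First, the number field cut out by the deformation modulo $\frakm^c$ is enormous: already for $c=3$ its degree can exceed every power of the level (see Section 4).  We use the auxiliary primes of Taylor and Wiles \cite{TW}, together with Kisin's presentation of a global ring over local ones \cite{Kisin}, to replace $R$ by a truncated tensor product.  The main new point is that the universal representation over this product is determined by polynomially many representations, each with image of bounded order, which can be built one from another.  Second, the fields of these representations must be constructed without computing their class groups and without factoring.  We reduce this to splitting central simple algebras over one fixed field, where we adapt a lattice argument of Ivanyos, R\'onyai and Schicho \cite{IRS}.

Section 1 identifies $\T$ with a deformation ring given by explicit local equations.  Section 2 decomposes deformation rings into bounded pieces.  Section 3 gives the algorithm and proves the results above, and Section 4 contains two examples.

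\section{An overview of the passage to Galois deformations}

In this section we put known results into the form that the algorithm needs.  The strategy is the one used by Snowden \cite{Snowden}; see also B\"ockle, Khare and Manning \cite{BKM} and Hu and Pa\v sk\=unas \cite[\S 8]{HP}.  Gee's notes \cite{Gee} are a general reference.

Let $S$ be a finite set of primes of $F$ containing those which divide $\ell\frakD\frakN$ and those where $\rhobar$ ramifies.  For $v \in S$, write $G_v$ for the local Galois group and $\calR_v$ for the universal ring of lifts of $\rhobar|_{G_v}$ with cyclotomic determinant.  By local-global compatibility, a newform $g$ with reduction $\rhobar$ lies in $\calN$ if and only if $\rho_g$ is unramified outside $S$ and has the following \emph{type} at each $v \in S$:
\begin{itemize}
\item for $v \mid \ell$, it is crystalline, with the Hodge--Tate weights attached to $k$;
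\item for $v \mid \frakD$, it is an extension of $\chi$ by $\chi(1)$, where $\chi$ is unramified and $\chi(\Frob_v)=\eta_v$;
\item for all other $v$, its conductor exponent is at most $\operatorname{ord}_v \frakN$.
\end{itemize}

\begin{lemma} \label{local}
For each $v \in S$ there is an ideal $\frakb_v \subset \calR_v$, stable under conjugation of lifts, whose zeros in characteristic $0$ are the lifts of the given type.  The ring $\calR_v/\frakb_v$ is either zero, or flat over $O$ and Cohen--Macaulay, of relative dimension $3$ if $v \nmid \ell$ and $3+[F_v:\Q_\ell]$ if $v \mid \ell$.  For $v \nmid \ell$, generators of $\frakb_v$ are given in the proof.
\end{lemma}

\begin{proof}
For $v \mid \ell$ we take the Fontaine--Laffaille quotient, which is formally smooth \cite[Theorem 3.28]{Gee}.  For $v \nmid \ell\frakD\frakN$ we require inertia to act trivially, which gives a formally smooth ring or zero.

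Suppose that $v^2 \mid \frakN$.  If $\rhobar$ is tame at $v$, then every lift has conductor exponent at most $2$.  Otherwise wild inertia acts on each lift through a nontrivial finite subgroup of $\SL_2$, hence without fixed vectors, and the exponent is $2$ plus the Swan conductor of $\rhobar$.  So all lifts or none have the given type, and we take $\frakb_v=(0)$ or $(1)$ accordingly.  The ring $\calR_v$ is a flat complete intersection \cite[Theorem 2.5]{Shotton2}; fixing the determinant is harmless because $\ell$ is odd.

There remain the cases $v \mid \frakD$ and $v \parallel \frakN$ (compare \cite{Shotton1}).  If the image of inertia under $\rhobar$ is not unipotent, take $\frakb_v=(1)$.  Otherwise a lift is determined by the images $\Phi$ of a Frobenius element and $1+U$ of a generator of the pro-$\ell$ quotient of inertia.  Put $q=\N v$, and in the ring $A=O[\Phi,U]/(\det\Phi-q,\tr U)$ let
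\[ f_\pm=\tr\Phi\mp(q+1), \qquad J_\pm=(\det U,\ U(\Phi\mp1)), \]
\[ I_\pm=(f_\pm)+J_\pm, \qquad I_0=(U), \]
where a matrix stands for its entries.  We take for $\frakb_v$ the ideal generated by $\tr U$ and by $I_{\eta_v}$ if $v \mid \frakD$, or by $\tr U$ and $I_0 \cap I_+ \cap I_-$ if $v \parallel \frakN$.  Modulo each of $I_0,I_+,I_-$ we have $U^2=0$ and $\Phi U=qU\Phi$, so the relation of the tame Galois group holds.  Hence $\calR_v/\frakb_v$ is the completion at $\rhobar$ of the corresponding quotient of $A$, and it has the right points in characteristic $0$.

The ring $A/I_\pm$ is obtained from the ring of $2\times4$ matrices $(\Phi\mp1 \mid U)$ of rank at most $1$ by imposing two trace conditions.  The determinantal ring is Cohen--Macaulay of relative dimension $5$ \cite{HE}, and the fibres of $A/I_\pm$ over $O$ have dimension $3$.  So $A/I_\pm$ is flat and Cohen--Macaulay, as is $A/I_0$.  Next,
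\[ I_0+I_+=(U,f_+), \qquad (I_0\cap I_+)+I_-=(U,f_-); \]
for the second equality, note that the left side contains $U(\Phi-1)$ and $U(\Phi+1)$.  The rings $A/(U,f_\pm)$ are complete intersections of relative dimension $2$.  Two applications of the exact sequence
\[ 0 \to A/(I\cap I') \to A/I \oplus A/I' \to A/(I+I') \to 0 \]
show that $A/(I_0\cap I_+\cap I_-)$ is flat and Cohen--Macaulay.

Finally we give generators of this intersection near $\rhobar$.  If $f_\mp$ is a unit at $\rhobar$, it is $I_0\cap I_\pm=J_\pm+f_\pm I_0$, since $J_\pm \subset I_0$ and $f_\pm$ is not a zero divisor modulo $I_0$.  If $f_+$ and $f_-$ both vanish at $\rhobar$, then after completion $\Phi$ has eigenvalues $a\equiv1$ and $b\equiv-1$.  Write $U=\left(\begin{smallmatrix} w & x \\ y & -w\end{smallmatrix}\right)$ in an eigenbasis.  Then $I_+=(a-1,w,x)$, $I_-=(b+1,w,y)$ and $I_0=(w,x,y)$, and the intersection is $(w,\,xy,\,y(a-1),\,x(b+1))$. \qed
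\end{proof}

Let $R$ be the universal ring of deformations of $\rhobar$ with cyclotomic determinant which are unramified outside $S$ and kill every $\frakb_v$.  It is zero exactly when some $\frakb_v=(1)$.

\begin{proposition} \label{RT}
There is an isomorphism $R \cong \T$ taking the trace of $\Frob_\frakp$ to $T_\frakp$, and $\T$ is free of rank $\#\calN$ over $O$.
\end{proposition}

\begin{proof}
We may suppose that $R \neq 0$.  We use three known facts.
\begin{enumerate}
\item[(a)] Every $\overline{\Q}_\ell$-point of $R$ is modular \cite[Theorem 5.2]{Gee}, and $R$ is finite over $O$.  (The proof of that theorem shows that, over a suitable solvable totally real extension, the deformation ring is a Hecke algebra up to nilpotents, and restriction gives a finite map of deformation rings \cite[\S\S 3, 5]{Gee}.)
\item[(b)] Since $\rhobar$ is totally odd, there are an integer $m$ and a power series ring $B$ over $\widehat{\bigotimes}_{v \in S}\,\calR_v/\frakb_v$ such that $R[[y_1,\dots,y_m]]$ is the quotient of $B$ by at most $\dim B-m-1$ elements \cite[\S 3]{Gee}, \cite[\S 4]{KW}.
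\item[(c)] For a newform $g$ without complex multiplication, $H^1_f(F,\ad^0\rho_g)=0$ \cite{NT}.
\end{enumerate}
The ring $B$ is Cohen--Macaulay by Lemma \ref{local}.  By finiteness, the elements in (b) together with $y_1,\dots,y_m,\lambda$ form a system of parameters, hence a regular sequence.  So $R$ is flat over $O$.  By (a), its $\overline{\Q}_\ell$-points are the $\rho_g$ with $g \in \calN$, and by (H) none of these has complex multiplication.  The tangent space of $R[1/\ell]$ at $\rho_g$ lies in $H^1_f(F,\ad^0\rho_g)$, because $g$ is generic and so $H^1=H^1_f$ at each $v \nmid \ell$.  By (c), $R$ is reduced, so it embeds in $\prod_{g \in \calN}\overline{\Q}_\ell$.  The image is $\T$ because $R$ is generated by traces of Frobenius elements \cite{Carayol}. \qed
\end{proof}

\section{The Taylor--Wiles method at arbitrary level}

We now work in greater generality.  In this section and the next, $F$ is any number field, except in the proofs of the results stated in the introduction.

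\subsection{Setup}

Let $\rhobar:G_F \to \GL_d(\F)$ be absolutely irreducible, with $d\geq 2$ and $\ell \nmid 2d$.  Fix $c \geq 2$, put $O_c=O/\lambda^c$, and let $\psi:G_F \to O_c^\times$ lift $\det\rhobar$.  Let $M=\ad^0\rhobar$, which is self-dual, and $H=\rhobar(G_{F(\mu_\ell)})$.  We make two assumptions.
\begin{itemize}
\item[(G1)] The field $\F$ contains the eigenvalues of all elements of the image of $\rhobar$.  The group $H$ has no quotient of order $\ell$, we have $H^0(H,M)=H^1(H,M)=0$, and each simple $\F[H]$-submodule of $M$ contains a nonzero vector fixed by some $h \in H$ with distinct eigenvalues.
\item[(G2)] At every prime $v$, the representation $\rhobar|_{G_v}$ has a lift to $O_c$ with determinant $\psi$.
\end{itemize}
A group as in (G1) is usually called \emph{enormous}.

Hypothesis (H) implies both, with $\psi$ cyclotomic.  Indeed, $H$ then contains $\SL_2(\F_\ell)$, so it is adequate \cite{GHTT}, and for $d=2$ adequacy is condition (G1).  For (G2), take a Fontaine--Laffaille lift if $v \mid \ell$, and a twist of a minimally ramified lift otherwise \cite[\S 2.4]{CHT}.

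Let $L$ be the field cut out by $\rhobar$, $\psi$ and $\mu_{\ell^c}$.  Since $H$ has no quotient of order $\ell$, the group $\Gal(L/F(\mu_\ell))$ is the product of $H$ and an abelian $\ell$-group.  By inflation and restriction,
\begin{equation} \label{vanish}
H^i(\Gal(L/F),M)=H^i(\Gal(L/F),M(1))=0 \qquad (i=0,1).
\end{equation}

Let $\calC$ be the category of finite local $O$-algebras $A$ with residue field $\F$ and $\frakm_A^c=0$.  All lifts have determinant $\psi$.  Let $\SLhat(A)$ be the kernel of $\SL_d(A) \to \SL_d(\F)$.  Its exponent divides $\ell^{c-1}$, because $\ell \in \frakm_A$.

Let $S$ be a finite set of primes of $F$ containing those above the primes ramified in $L/\Q$, and let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and infinity.  Fix embeddings $\iota_v:\overline{F} \to \overline{F}_v$.  For $v \in S$, let $r_v:G_v \to \GL_d(R_v)$ be the universal lift in $\calC$, so that $R_v=\calR_v/\frakm^c$ in the situation of Section 1.  Suppose given proper ideals $\frakb_v \subset R_v$, stable under conjugation.  Our aim is to compute the ring $R(S,\frakb) \in \calC$ which represents the deformations of $\rhobar$ on $G_S$ that kill every $\frakb_v$.

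\subsection{Auxiliary primes}

A prime $\frakq \notin S$ is \emph{auxiliary} if $\N\frakq \equiv 1 \pmod{\ell^c}$ and $\rhobar(\Frob_\frakq)$ has distinct eigenvalues.  Fix a Frobenius element $\phi_\frakq$ and a generator $\tau_\frakq$ of tame inertia.  Any lift $\rho$ of $\rhobar|_{G_\frakq}$ to $A \in \calC$ is tame, and $\rho(\tau_\frakq)^{\N\frakq}=\rho(\tau_\frakq)$ by the bound on the exponent.  So $\rho(\tau_\frakq)$ commutes with $\rho(\phi_\frakq)$, and the two matrices are simultaneously diagonalizable.  Their eigenvalues are subject only to the condition on the determinant.  Hence $\rho$ lifts along every surjection $A' \to A$ in $\calC$.  We write $\delta_{\frakq,1},\dots,\delta_{\frakq,d} \in A$ for the eigenvalues of $\rho(\tau_\frakq)$, ordered according to the eigenvalues of $\rhobar(\Frob_\frakq)$.

The next lemma is standard.

\begin{lemma} \label{twprime}
Let $z$ be a cocycle representing a nonzero class in $H^1(G_S,M(1))$, and let $L_z/L$ be the extension cut out by $z|_{G_L}$.  There is a $\sigma \in \Gal(L_z/F(\mu_{\ell^c}))$ such that $\rhobar(\sigma)$ has distinct eigenvalues and $z(\sigma) \notin (\sigma-1)M(1)$.  Any prime $\frakq \notin S$ with Frobenius $\sigma$ is auxiliary, and $z$ is nonzero in $H^1(G_\frakq,M(1))$.
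\end{lemma}

\begin{proof}
By (\ref{vanish}), the $\F$-span of $z(G_L)$ is a nonzero $H$-module.  By (G1), it contains a nonzero vector fixed by some $h \in H$ with distinct eigenvalues.  As $h$ is semisimple, there is a $\tau \in G_L$ with $z(\tau) \notin (h-1)M(1)$.  Choose $\sigma_0 \in G_{F(\mu_{\ell^c})}$ with $\rhobar(\sigma_0)=h$.  Since $z(\tau\sigma_0)=z(\tau)+z(\sigma_0)$, one of $\sigma_0$ and $\tau\sigma_0$ has the required property.  The last assertion is immediate. \qed
\end{proof}

Thus there is a set $Q$ of at most $\dim H^1(G_S,M(1))$ auxiliary primes such that $H^1(G_S,M(1))$ injects into $\bigoplus_{\frakq \in Q}H^1(G_\frakq,M(1))$.  Put $\Sigma=S \cup Q$.  A class on $G_\Sigma$ which vanishes at $Q$ is unramified there, so
\begin{equation} \label{inject}
H^1(G_\Sigma,M(1)) \hookrightarrow \bigoplus_{\frakq \in Q} H^1(G_\frakq,M(1)).
\end{equation}

For $A \in \calC$, let $\calD(A)$ be the set of tuples $(\rho,(\alpha_v)_{v \in S})$, where $\rho:G_\Sigma \to \GL_d(A)$ is a lift and $\alpha_v \in \SLhat(A)$, modulo the equivalence $(\rho,(\alpha_v)) \sim (\beta\rho\beta^{-1},(\beta\alpha_v))$ for $\beta \in \SLhat(A)$.  The \emph{local lifts} of the tuple are the homomorphisms $\alpha_v^{-1}\rho|_{G_v}\alpha_v$.  The functor $\calD$ is represented by a ring $R^\square \in \calC$, which the local lifts make into an algebra over $\bigotimes_{v \in S}R_v$.

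The following argument is in the style of Ramakrishna \cite{Ramakrishna}.

\begin{lemma} \label{lift}
Let $A' \to A$ be a surjection in $\calC$ whose kernel has length $1$.  Let $\xi \in \calD(A)$, and for each $v \in S$ let $r'_v:G_v \to \GL_d(A')$ lift the local lift of $\xi$.  Then $\xi$ lifts to an element of $\calD(A')$ whose local lifts are the $r'_v$.
\end{lemma}

\begin{proof}
Let $\xi=(\rho,(\alpha_v))$.  The obstruction to lifting $\rho$ lies in $H^2(G_\Sigma,M)$.  It vanishes at $S$ by hypothesis, and at $Q$ because these primes are auxiliary.  By Poitou--Tate duality, the group of locally trivial classes in $H^2(G_\Sigma,M)$ is dual to the corresponding subgroup of $H^1(G_\Sigma,M(1))$, which is zero by (\ref{inject}).  So $\rho$ has a lift $\rho'$ on $G_\Sigma$.

Lift each $\alpha_v$ to $\alpha'_v$.  Then $\alpha_v'^{-1}\rho'|_{G_v}\alpha'_v$ differs from $r'_v$ by a cocycle $z_v \in Z^1(G_v,M)$.  The map
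\begin{equation} \label{surject}
H^1(G_\Sigma,M) \to \bigoplus_{v \in S}H^1(G_v,M)
\end{equation}
is surjective: by duality, the annihilator of its image consists of restrictions of classes in $H^1(G_\Sigma,M(1))$ which vanish at $Q$.  After twisting $\rho'$ by a global cocycle, we may therefore suppose that every $z_v$ is a coboundary.  We remove these coboundaries by changing the $\alpha'_v$. \qed
\end{proof}

\subsection{Decomposing the deformation ring}

Let $\frakt \subset \calD(\F[\epsilon])$ be the subspace of classes whose local lifts are all constant.  Since $H^0(G_\Sigma,M)=0$, there is an exact sequence
\begin{equation} \label{tangent}
0 \to \bigoplus_{v \in S}H^0(G_v,M) \to \frakt \to H^1(G_\Sigma,M) \to \bigoplus_{v \in S}H^1(G_v,M).
\end{equation}
Choose a basis $t_1,\dots,t_u$ of $\frakt$, and let $\calI=S \sqcup \{1,\dots,u\}$.  To each $i \in \calI$ we attach a ring $B_i \in \calC$ with an augmentation $B_i \to O_c$.  For $v \in S$ we take $B_v=R_v$, augmented by a lift as in (G2).  For $1 \leq i \leq u$ we take $B_i=O[x_i]/(\lambda,x_i)^c$, augmented by $x_i \mapsto 0$.  With tensor products over $O_c$, put
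\[ P=\Bigl(\bigotimes_{i \in \calI}B_i\Bigr)\Big/\frakm^c. \]

For $I \subset \calI$, let $\pi_I$ be the $O$-algebra endomorphism of $P$ which is the identity on $B_i$ for $i \in I$ and the augmentation on the other factors.  Then $\pi_I\pi_J=\pi_{I \cap J}$, and the image of $\pi_I$ is $P_I=(\bigotimes_{i \in I}B_i)/\frakm^c$.  The $O$-linear maps
\[ e_I=\sum_{J \subset I}(-1)^{\#(I \setminus J)}\pi_J \]
are orthogonal idempotents, and $\pi_I=\sum_{J\subset I}e_J$.  The image of $e_I$ is spanned by products of one element from the augmentation ideal of each $B_i$ with $i \in I$.  It lies in $\frakm^{\#I}$, so $e_I=0$ when $\#I \geq c$.  Therefore
\begin{equation} \label{recover}
x=\sum_{\#I<c}e_I(\pi_I x) \qquad \text{for all } x \in P,
\end{equation}
and the maps $\pi_J$ give isomorphisms of rings
\begin{equation} \label{limits}
P \cong \varprojlim_{\#I<c}P_I, \qquad P_I/e_IP \cong \varprojlim_{J \subsetneq I}P_J \quad (I \neq \emptyset).
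\end{equation}

\begin{proposition} \label{pieces}
There are elements $\xi_I \in \calD(P_I)$, for $\#I<c$, such that:
\begin{enumerate}
\item[\textup{(i)}] $\pi_J(\xi_I)=\xi_J$ whenever $J \subset I$;
\item[\textup{(ii)}] the local lift of $\xi_I$ at $v \in S$ is $\pi_I \circ r_v$;
\item[\textup{(iii)}] for $1 \leq i \leq u$, the map $B_i \to \F[\epsilon]$ with $x_i \mapsto \epsilon$ takes $\xi_{\{i\}}$ to $t_i$.
\end{enumerate}
Any such family comes from a unique $\xi \in \calD(P)$, and $\xi$ defines an isomorphism $R^\square \to P$.
\end{proposition}

\begin{proof}
The functor $\calD$ is representable, so it commutes with the limits in (\ref{limits}) and with fibre products.  We argue by induction on $\#I$.  In each case we first have a class over a quotient of $P_I$, and we lift it to $P_I$ by repeated use of Lemma \ref{lift}, with the local lifts prescribed by (ii).

For $I=\emptyset$, start from the unique element of $\calD(\F)$.  For $I=\{i\}$ with $1 \leq i \leq u$, start from the pair $(\xi_\emptyset,t_i)$ over $O_c \times_\F \F[\epsilon]=B_i/(x_i^2,\lambda x_i)$.  For any other $I$, start from the class over $P_I/e_IP$ given by the compatible family $(\xi_J)_{J \subsetneq I}$.  Its local lifts are the reductions of the $\pi_I\circ r_v$, since this is true after applying each $\pi_J$.

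By (\ref{limits}) the family defines $\xi$, and by (ii) the resulting map $R^\square \to P$ is a homomorphism of $\bigotimes_v R_v$-algebras.  The relative tangent space of $R^\square$ is $\frakt$, so by (iii) the map is an isomorphism on relative tangent spaces, and hence it is surjective.  On the other hand, $R^\square$ is generated by $u$ elements of its maximal ideal over $\bigotimes_v R_v$ and lies in $\calC$, so it is a quotient of $P$.  Both rings are finite, so the map is bijective. \qed
\end{proof}

\subsection{Traces of Frobenius}

Let $\rho:G_\Sigma \to \GL_d(P)$ be the representation underlying $\xi$, and put
\begin{equation} \label{Pprime}
P'=P/(\frakb_v,\ \delta_{\frakq,j}-1 : v \in S,\ \frakq \in Q,\ 1 \leq j \leq d).
\end{equation}
These relations remove the ramification at $Q$ and impose the local conditions at $S$.  The matrices $\alpha_v$ remain arbitrary, so $P' \cong R(S,\frakb)[y_1,\dots,y_m]/\frakm^c$ with $m=(d^2-1)\#S$.  In particular $R(S,\frakb)$ is a subring of $P'$.

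This subring is generated over $O$ by the traces of $\rho(\Frob_\frakp)$ for $\frakp$ in a set $X$ of primes outside $\Sigma$, provided that the linear forms
\begin{equation} \label{forms}
z \mapsto \tr\bigl(z(\Frob_\frakp)\rhobar(\Frob_\frakp)\bigr) \qquad (\frakp \in X)
\end{equation}
have no common nonzero zero on $H^1(G_S,M)$.  Indeed, the traces then span the cotangent space modulo $\lambda$.  Such a set exists: a deformation is determined by its trace \cite{Carayol}, so for each nonzero class $z$ there is a $\sigma$ with $\tr(z(\sigma)\rhobar(\sigma)) \neq 0$.

\section{Algorithmic methods}

We now make Section 2 constructive and prove the following theorem, from which the results of the introduction will follow.

\begin{theorem} \label{galois}
Fix a number field $F$ and $O,c,\rhobar,\psi$ satisfying \textup{(G1)} and \textup{(G2)}.  Given $S$ and generators of the ideals $\frakb_v$, one can compute $R(S,\frakb)$ in expected time polynomial in $\sum_{v \in S}\log\N v$.  The trace of a Frobenius element at any prime $\frakp$ can then be computed in expected time polynomial in this sum and $\log\N\frakp$.
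\end{theorem}

A quantity is \emph{bounded} if it is bounded in terms of the fixed data, and \emph{compute} means compute in expected polynomial time.  We use freely the standard algorithms for linear algebra over $\Z$, lattice reduction, arithmetic of ideals, and factorization of polynomials over finite fields, number fields \cite{Lenstra} and $p$-adic fields \cite{CG}.

Since $L$ is fixed, there is a constant $C_L$ such that lattice reduction finds, in any fractional ideal $\fraka$ of $L$, an element $a\neq 0$ with $\N(a\fraka^{-1}) \leq C_L$.  We enlarge $S$ to contain all primes above rational primes $p \leq C_L$, imposing the unramified condition at the new primes.  Then $\Z_{L,\Sigma}$ is a principal ideal domain, and we can compute a generator of any fractional ideal without factoring it.  In particular we can compute generators of the unit group $\Z_{L,\Sigma}^\times$: a fixed finite set, and one more element for each remaining prime above $\Sigma$.

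Call a field $K$ \emph{admissible} if it is Galois over $F$ of bounded degree, is unramified outside $\Sigma$, and contains $L$ with $[K:L]$ a power of $\ell$.  The subroutines below apply to any $\Sigma \supset S$, including $\Sigma=S$.  Buchmann and Lenstra \cite{BL} proved that a ring of integers can be computed in polynomial time from the list of primes dividing the discriminant of the field.  For admissible $K$ these are among the primes below $\Sigma$, which we can test one at a time, so we can compute $\Z_K$.

\subsection{Finding primes}

\begin{lemma} \label{primes}
Given an admissible field $K$, an element $\sigma \in \Gal(K/F)$ and an integer $m \geq 1$, one can compute a prime $\frakq \nmid m$ of $F$, unramified in $K$, whose Frobenius is conjugate to $\sigma$.
\end{lemma}

\begin{proof}
Let $d_K$ be the absolute value of the discriminant, and let $x=(md_K)^C$ for a large constant $C$.  By a theorem of Thorner and Zaman \cite[Theorem 1.1]{TZ}, the number of primes of norm at most $x$ with the given Frobenius class is at least a positive constant times $\Li(x)-\Li(x^{\beta})$.  Here $\beta$ is the exceptional simple real zero of $\zeta_K$, and the term is omitted if there is none.  By a theorem of Stark \cite[Theorem 3]{Stark}, $\beta$ is a zero of the zeta function of an extension of $F$ of degree at most $2$ inside $K$.  Since $[K:L]$ is odd, this extension lies in the fixed field $L$, so $\beta$ is bounded away from $1$.  Thus a random integer up to $x$ is a prime lying below a suitable $\frakq$ with probability $\gg 1/\log x$, and we can test whether it is. \qed
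\end{proof}

\subsection{Constructing extensions}

The next lemma adapts an argument of Ivanyos, R\'onyai and Schicho \cite{IRS}.  We include the proof to make clear that no factoring is involved.

\begin{lemma} \label{zerodiv}
Let $K$ be admissible and let $s \geq 2$ be bounded.  Given an $L$-subalgebra $B \subset \M_s(K)$ isomorphic to $\M_s(L)$ and a maximal order $\Lambda \subset B$, one can compute a zero divisor of $B$.
\end{lemma}

\begin{proof}
The field $L$ is totally complex.  Extend each embedding $\iota:L \to \C$ to $K$, compatibly with complex conjugation, and let $\|b\|^2$ be the sum of the squared absolute values of the entries of all the matrices $\iota(b)$.  This is a submultiplicative Euclidean norm on $B \otimes_\Q \R$.  The squared covolume of $\Lambda$ is the absolute value of its discriminant for the reduced trace form, which is the bounded number $d_L^{s^2}$.

Apply the LLL algorithm to a rational approximation of this norm, obtaining a $\Z$-basis $(b_i)$ of $\Lambda$ with $\prod_i\|b_i\|$ bounded.  If some $b_i$ is a zero divisor, we are done.  Otherwise each $\N_{L/\Q}\nrd(b_i)$ is a nonzero integer, which forces $\|b_i\| \geq 1$.  Then every $\|b_i\|$ is bounded.  By submultiplicativity and Cramer's rule, so are the structure constants of $\Lambda$ in this basis.  There are only finitely many such multiplication tables, and each has a zero divisor, so a search through the integer combinations of the $b_i$ finds one after a bounded number of trials. \qed
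\end{proof}

For admissible $K$, let $K(\Sigma) \subset K^\times/K^{\times\ell}$ be the group of classes whose valuations outside $\Sigma$ are divisible by $\ell$, and put $Z(K)=K(\Sigma)^{\Gal(K/L)}$.

\begin{proposition} \label{selmer}
Given an admissible field $K$, one can compute an $\F_\ell$-basis of $Z(K)$, represented by elements of $K^\times$, and the action of $\Gal(K/F)$ on it.
\end{proposition}

\begin{proof}
Let $\Gamma=\Gal(K/L)$.  For each of the boundedly many normalized cocycles $\omega \in Z^2(\Gamma,\mu_\ell)$, form the crossed product
\[ A_\omega=\bigoplus_{\sigma \in \Gamma}Ku_\sigma, \qquad u_\sigma x=\sigma(x)u_\sigma, \qquad u_\sigma u_\tau=\omega(\sigma,\tau)u_{\sigma\tau}. \]
The discriminant of the order $\bigoplus_\sigma\Z_Ku_\sigma$ is divisible only by primes below $\Sigma$.  So we know its factorization, and we can compute a maximal order $\Lambda$ \cite{IR}.  Since $L$ is totally complex, the discriminant of $\Lambda$ tells us whether $A_\omega$ is split.  We discard $\omega$ if it is not.

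Suppose that $A_\omega$ is split, and let $W$ be a nonzero left ideal, initially $A_\omega$ itself.  Put $s=\dim_KW$.  The algebra $\End_{A_\omega}(W) \subset \End_K(W)$ is isomorphic to $\M_s(L)$, and $\End_\Lambda(\Lambda \cap W)$ is a maximal order in it \cite[\S 21]{Reiner}, found by linear algebra.  If $s>1$, we replace $W$ by its image under the zero divisor of Lemma \ref{zerodiv}.  After boundedly many steps $W=Kw$.  Writing $u_\sigma w=b_\sigma w$, we have
\begin{equation} \label{bsigma}
b_\sigma\,\sigma(b_\tau)=\omega(\sigma,\tau)\,b_{\sigma\tau}.
\end{equation}
By Hilbert's Theorem 90 and linear algebra, we find $\gamma \in K^\times$ with $\sigma(\gamma)/\gamma=b_\sigma^\ell$ for all $\sigma$.

We now remove the unwanted prime factors of $\gamma$ without finding them.  By (\ref{bsigma}), the ideal $\fraka=\sum_\tau b_\tau\Z_K$ satisfies $\sigma(\fraka)=b_\sigma^{-1}\fraka$, so $\gamma\fraka^\ell$ is $\Gamma$-invariant.  As $K/L$ is unramified outside $\Sigma$, this ideal agrees outside $\Sigma$ with the extension of $\gamma\fraka^\ell \cap L$.  Compute a generator $a$ of the latter over $\Z_{L,\Sigma}$, and put $\gamma_\omega=\gamma/a$.  Then $\gamma_\omega \in Z(K)$.

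We claim that the $\gamma_\omega$ and $\Z_{L,\Sigma}^\times$ generate $Z(K)$.  Let $x$ represent a class in $Z(K)$, and write $\sigma(x)/x=\beta_\sigma^\ell$ with $\beta_1=1$.  Then $(\beta_\sigma)$ satisfies (\ref{bsigma}) for some $\omega$, and $A_\omega$ is split.  The quotient $\beta_\sigma/b_\sigma$ is a $1$-cocycle, hence equal to $\sigma(y)/y$ for some $y \in K^\times$.  So $x/(\gamma_\omega y^\ell)$ lies in $L^\times$.  Its valuations outside $\Sigma$ are divisible by $\ell$, so it lies in $\Z_{L,\Sigma}^\times L^{\times\ell}$.  This proves the claim.

It remains to find the linear relations among these generators and their conjugates under $\Gal(K/F)$.  We keep a list of primes of $K$ at which they are all units, initially empty, and compute a basis for the space of exponent vectors giving $\ell$th power residues at every prime of the list.  If each basis vector gives an $\ell$th power in $K$, we have all the relations.  Otherwise some basis vector gives an $x \notin K^{\times\ell}$.  The Galois closure of $K(x^{1/\ell})$ over $F$ is admissible, so Lemma \ref{primes} supplies a prime at which $x$ is not a residue.  Adding it to the list lowers the dimension, and we repeat. \qed
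\end{proof}

\begin{corollary} \label{cochains}
\textup{(a)} One can compute bases of $H^1(G_\Sigma,M)$ and $H^1(G_\Sigma,M(1))$, and realize any linear combination of the basis vectors as a cocycle on the Galois group of an admissible field.

\textup{(b)} Given an admissible field $K$ and a cocycle $\theta \in Z^2(\Gal(K/F),M)$ which becomes a coboundary on $G_\Sigma$, one can compute an admissible field $K' \supset K$ and a cochain on $\Gal(K'/F)$ with coboundary $\theta$.
\end{corollary}

\begin{proof}
Let $G=\Gal(K/F)$, and let $V$ be $M$ or $M(1)$.  The group $\Gal(K/L)$ acts trivially on $V$ and on $\mu_\ell$.  So Kummer theory and the inflation-restriction sequence give an exact sequence
\[ 0 \to H^1(G,V) \to H^1(G_\Sigma,V) \to Y \xrightarrow{\ \partial\ } H^2(G,V) \to H^2(G_\Sigma,V), \]
where $Y=\bigl(Z(K) \otimes \Hom(\mu_\ell,V)\bigr)^G$.  We compute a basis of $Y$ by Proposition \ref{selmer}.  Any $y \in Y$ cuts out an admissible Kummer extension $K_y$ of degree at most $\#V$ over $K$.  Its radicands are products of the basis elements of $Z(K)$ with exponents less than $\ell$, so they have polynomial size.  We read off $\partial y$ from the bounded group $\Gal(K_y/F)$, and thus obtain the matrix of $\partial$.

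For (a), take $K=L$; then $H^1(G_\Sigma,V)=\ker\partial$ by (\ref{vanish}).  For (b), solve $\partial y=[\theta]$ and take $K'=K_y$.  In either case the required cochain exists on $\Gal(K_y/F)$, and we find it by a bounded search. \qed
\end{proof}

\subsection{Representing and gluing deformations}

For $v \in \Sigma$, we construct a Galois extension $E_v/F_v$ of bounded degree which contains every extension of $F_v$ of degree at most $D$.  The constant $D$ is chosen so large that all lifts of $\rhobar|_{G_v}$ in $\calC$ factor through $\Gal(E_v/F_v)$, and that every admissible field arising in the algorithm has degree at most $D$ over $F$.  Apart from finitely many fixed $v$, we may take $E_v$ tame, given by an unramified extension and a root of a uniformizer.  We choose an $F$-embedding $L \to E_v$ and may assume that $\iota_v$ extends it.

We must not form the compositum of all our fields, so we cannot choose their embeddings into $\overline{F}$ coherently.  The following device makes that unnecessary.  A \emph{record} over $A \in \calC$ consists of an admissible field $K$, given as an abstract extension of $L$, a lift $\rho:\Gal(K/F) \to \GL_d(A)$, and for each $v \in S$ an $L$-embedding $j_v:K \to E_v$ and a matrix $\alpha_v \in \SLhat(A)$.

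Given a record, choose an $L$-embedding $i:K \to \overline{F}$, and write $\iota_v i=j_vg_v$ with $g_v \in \Gal(K/L)$.  Regarding $\rho$ as a representation of $G_\Sigma$ by means of $i$, we obtain a class
\[ \bigl(\rho,(\rho(g_v)^{-1}\alpha_v)_v\bigr) \in \calD(A). \]
Replacing $i$ by $ih$, with $h \in \Gal(K/L)$, changes this tuple by the equivalence $\beta=\rho(h)^{-1}$.  So the class depends only on the record.  Its local lift at $v$ is $\alpha_v^{-1}\rho\,\alpha_v$, restricted to $G_v$ by means of $j_v$.  The class does not change if we enlarge $K$ and extend the $j_v$, or replace $(j_v,\alpha_v)$ by $(j_vg,\rho(g)^{-1}\alpha_v)$ with $g \in \Gal(K/L)$, or apply an equivalence $\beta$.

\begin{lemma} \label{effective}
For rings of bounded size, the gluing of a bounded number of compatible classes, and the lifting of Lemma \textup{\ref{lift}}, can be computed on records.
\end{lemma}

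\begin{proof}
Fix $v_0 \in S$.  By the three operations just listed, we may arrange that the records to be glued have the same field $K$, the same embeddings $j_v$, and $\alpha_{v_0}=1$.  Two such records over the same ring define the same class only if they are equal, because the equivalence relating them must have $\beta=1$.  So the records of a compatible family agree entry by entry, and we glue the entries.

For the lifting, choose a set-theoretic lift of $\rho$ with determinant $\psi$ on $\Gal(K/F)$.  It defines the obstruction cocycle $\theta$, and Corollary \ref{cochains}(b) corrects it to a homomorphism $\rho'$.  The cocycles $z_v$, and the restrictions of a basis of $H^1(G_\Sigma,M)$, live on the bounded groups $\Gal(E_v/F_v)$.  We find a preimage under (\ref{surject}) by linear algebra and realize it by Corollary \ref{cochains}(a).  We then twist $\rho'$ over the compositum of the two fields, and adjust each $\alpha'_v$ by a bounded search. \qed
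\end{proof}

\subsection{The algorithm}

\noindent \textbf{Step 1} (\textsf{Compute the local rings}): For $v \in S$, construct $E_v$.  Compute $R_v$ and $r_v$ as the universal lift in $\calC$ of a representation of the bounded group $\Gal(E_v/F_v)$, and find an augmentation of $R_v$ by search.

\medskip\noindent \textbf{Step 2} (\textsf{Choose auxiliary primes}): Compute $H^1(G_S,M(1))$, and start with $Q=\emptyset$.  While some nonzero class vanishes at every prime of $Q$, find $\sigma$ as in Lemma \ref{twprime} by search, and add to $Q$ a prime given by Lemma \ref{primes}.  Construct $E_\frakq$ for $\frakq \in Q$.

\medskip\noindent \textbf{Step 3} (\textsf{Compute the tangent space}): Compute $H^1(G_\Sigma,M)$ and the map (\ref{surject}).  From (\ref{tangent}), obtain records for a basis $t_1,\dots,t_u$ of $\frakt$.

\medskip\noindent \textbf{Step 4} (\textsf{Compute the pieces}): For each $I \subset \calI$ with $\#I<c$, in order of increasing size, compute $P_I$ and a record for $\xi_I$, following the proof of Proposition \ref{pieces} and using Lemma \ref{effective}.

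\medskip\noindent \textbf{Step 5} (\textsf{Assemble the ring}): Form $P=\bigoplus_{\#I<c}e_IP$.  The product of $e_IP$ and $e_JP$ lies in $e_{I \cup J}P$, so it is either zero or can be read from $P_{I \cup J}$.  Compute each $\pi_I(\delta_{\frakq,j})$ from the record of $\xi_I$, using any $L$-embedding of its field into $E_\frakq$; the choice does not matter, since $\delta_{\frakq,j}$ is invariant under conjugation.  Recover $\delta_{\frakq,j}$ by (\ref{recover}), and form the quotient $P'$ of (\ref{Pprime}).

\medskip\noindent \textbf{Step 6} (\textsf{Compute traces}): Given a prime $\frakp$, compute the trace of Frobenius in each record, and recover $\tr\rho(\Frob_\frakp) \in P$ by (\ref{recover}).  If $\frakp \in \Sigma$, use one fixed Frobenius element of $\Gal(E_\frakp/F_\frakp)$ throughout.

\medskip\noindent \textbf{Step 7} (\textsf{Extract the subring}): Start with $X=\emptyset$.  While some nonzero $z \in H^1(G_S,M)$ is killed by all the forms (\ref{forms}), use Lemma \ref{primes} to add a prime whose form does not kill it.  Return the $O$-span in $P'$ of the monomials of degree less than $c$ in the traces at the primes of $X$.

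\begin{proof}[of Theorem \ref{galois}]
The output is $R(S,\frakb)$ by Section 2.  The cohomology groups of $G_S$ that occur have dimension $O(\#S)$, so $\#Q$, $u$ and $\#X$ are $O(\#S)$.  The primes of $Q$ are found from fields unramified outside $S$, so they have polynomial size.  There are $O((\#S)^{c-1})$ pieces $P_I$, each of bounded size, so $P$ has polynomial length.

The record for $\xi_I$ is obtained from the records for the proper subsets of $I$ by a bounded number of polynomial-time operations, and chains of subsets have length at most $c$.  So all the fields have bounded degree and all the records have polynomial size.  The remaining steps are linear algebra on modules of polynomial length. \qed
\end{proof}

\begin{proof}[of Theorem \ref{main}]
Let $S$ consist of the primes dividing $\frakD\frakN$ and the fixed primes required above.  For $v \mid \ell$, the image in $R_v$ of the ideal of Lemma \ref{local} belongs to the fixed data.  For $v \nmid \ell$, we evaluate the generators given there on $r_v$.  If some $\frakb_v$ is the unit ideal, then $\T=0$.  Otherwise $\T/\frakm^c \cong R(S,\frakb)$ by Proposition \ref{RT}, and we apply Theorem \ref{galois}. \qed
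\end{proof}

\begin{proof}[of Corollary \ref{cor}]
By Proposition \ref{RT}, $\#\calN=\dim_\F\T/\lambda\T$.  Compute the ring $\T/(\lambda,\frakm^{r+1})$.  If its dimension exceeds $r$, then $\#\calN>r$.  Otherwise $\frakm^i$ and $\frakm^{i+1}$ agree modulo $\lambda$ for some $i \leq r$, so $\frakm^r \subset \lambda\T$ by Nakayama's lemma, and the dimension equals $\#\calN$.  Then $\T/\lambda^j\T$ is a quotient of $\T/\frakm^{rj+1}$.  We compute it, and take the characteristic polynomial of multiplication by $T_\frakp$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{quantum}]
All degrees and group orders remain bounded in terms of $n,O,c$.  There are finitely many possibilities for the local data at $v \mid \ell$, so the Fontaine--Laffaille ideals can be tabulated in advance.  Shor's algorithm factors $\frakD\frakN$ and the discriminant of $L$.  Otherwise, we used that $L$ is fixed in only two places.

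In Lemma \ref{primes}, there is now no exceptional zero.  In Proposition \ref{selmer}, we omit the enlargement of $S$ and argue as follows.  Let $\Sigma'$ consist of the primes of $K$ above $\Sigma$ and those of norm at most $12\log^2d_K$.  These generate the class group \cite{Bach}, so $K(\Sigma)$ lies in the image of $\Z_{K,\Sigma'}^\times$.  The quantum algorithm of Biasse and Song \cite{BiS} gives generators of this unit group as products of powers of elements of polynomial size, and we reduce the exponents modulo $\ell$.  Valuations at $\Sigma'$ and the last paragraph of the proof of Proposition \ref{selmer} then give $Z(K)$ by linear algebra. \qed
\end{proof}

\begin{remark}
Steps 1 through 4 depend on $S$ but not on the ideals $\frakb_v$.  One run of them therefore serves all levels, discriminants and signs supported on $S$.  The pieces $\xi_I$ with $\#I$ fixed can be computed in parallel.
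\end{remark}

\section{Examples}

We illustrate the ring $\T$, and then the need for the decomposition in Section 2.  Take $F=\Q$, $k=2$ and $O=\Z_7$, and let $\rhobar$ be the representation on the $7$-torsion of $X_0(11)$, which is surjective \cite{Serre}.  (To meet the condition on eigenvalues in (H), pass to the unramified quadratic extension of $\Z_7$; this only extends scalars in $R$ and $\T$.)  The newform $f$ of level $11$ has $a_2(f)=-2$ and $a_5(f)=1$.

First let $\frakD=(1)$ and $\frakN=(55)$.  At $v=5$ the function $f_-$ of Lemma \ref{local} vanishes at $\rhobar$, since $1+6\equiv0\pmod 7$, so the local ring has an unramified and a Steinberg component.  The newforms of level $55$ have $a_2=1$ and $a_2=1\pm\sqrt2$ \cite{LMFDB}, and just one of these values is congruent to $-2$.  So $\#\calN=2$, and with $x=T_2+2$ we have
\[ \T \cong \Z_7[x]/(x(x-b)), \]
where $b \equiv -7 \pmod{49}$ is the root of $b^2-6b+7$ divisible by $7$.

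Now let $q_1=5,q_2,\dots,q_s$ be the first $s$ primes with $q_i \equiv 5$ and $a_{q_i}(f) \equiv 1 \pmod 7$.  Take $\frakD=(1)$ and the level $N_s=11(q_1\cdots q_s)^2$.  By the Chebotarev density theorem, $\log N_s=O(s\log s)$.  Applying Proposition \ref{RT} with the product of any subset of the $q_i$ as discriminant, and with all signs $-1$, we find a newform congruent to $f$ for each subset.  So $\T$ has rank at least $2^s$, and even the localized space of forms is not of polynomial size.

The Galois representation over $\T/\frakm^3$ is larger still.  Put $A=\T/7\T$, let $\frakm$ now denote its maximal ideal, and let $t=\dim\frakm/\frakm^2$.  In the Greenberg--Wiles formula for this tangent space, each $q_i$ contributes $\dim H^1(G_{q_i},M)-\dim H^0(G_{q_i},M)=1$, the prime $11$ contributes $0$, and the terms at $7$ and $\infty$ cancel.  Hence $t \geq s$.  The ring $A$ is a complete intersection \cite[Theorem 3.42]{DDT}, so it has $t$ relations, and
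\[ \dim\frakm^2/\frakm^3 \geq \binom{t+1}{2}-t \geq \binom{s}{2}. \]
Since $M$ is absolutely simple, (\ref{vanish}) shows that the image of Galois modulo $\frakm^2$ contains all of $1+M \otimes \frakm/\frakm^2$.  Taking commutators, its image modulo $\frakm^3$ contains $1+M \otimes \frakm^2/\frakm^3$.  The field cut out by the representation over $\T/\frakm^3$ therefore has degree at least $7^{3s(s-1)/2}$, which grows faster than any power of $N_s$.  The algorithm of Section 3 replaces this field by $O(s^2)$ fields of bounded degree, and computes $\T/\frakm^3$ in expected time polynomial in $s$.

\end{document}
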